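\documentclass[11pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\TE}{\mathsf{T}_{\rm E}}
\newcommand{\bW}{\bar{W}}
\newcommand{\tP}{\tilde{P}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

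\begin{document}

\title{The Minimum Key Length of Stochastic Encryption for Quantized Sequential Detection in the Presence of Informed Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequential detection from quantized sensor data when an eavesdropping fusion center (EFC) hears every transmission, has unlimited computing power, and knows everything about the system except a secret key. Each $q$-ary sample is encrypted separately. One encryption must serve all pairs of hypotheses in a set of distributions that has nonempty interior and is bounded away from the boundary of the simplex. We find the exact first-order length of the shortest key that hides the hypothesis for $n$ transmissions, up to any fixed leakage, while the expected sample size at the legitimate fusion center (LFC) grows by at most a small fraction $\kappa$. If the LFC is to lose nothing, the answer is $(\frac{3(q-1)}{16\log_2 q}+o(1))\log_2^2 n$ bits. In general it is $(\frac{q-1}{4\log_2 q}+o(1))\,b\,(2\log_2 n-b)$ bits, where $b=\min\{\log_2\frac1\kappa,\frac12\log_2 n\}$. The threshold is sharp. Above it, an explicit encryption hides every pair of hypotheses. Below it, the EFC resolves nearly every pair, whatever encryption is used. For binary data, a key of $B$ bits can thus delay the EFC by $2^{(4/\sqrt3+o(1))\sqrt B}$ samples at no cost in delay to the LFC, and this is optimal. Encryptions that only flip bits need a key of length linear in $n$. The converse is based on the polynomial method from the multilinear Kakeya problem.
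\end{abstract}

\section{Introduction}

In decentralized sequential detection, sensors send quantized observations to a legitimate fusion center (LFC). The LFC runs the sequential probability ratio test (SPRT), which meets given error probabilities with the smallest expected sample size \cite{wald}. The links are usually wireless, so an eavesdropping fusion center (EFC) can collect the same data and reach the same decision \cite{kailkhura}.

Stochastic encryption is a lightweight defense against this threat \cite{aysal,soosahabi12,soosahabi14}. Every quantized sample is passed through a random transformation whose parameters are shared with the LFC. The sensors need not store data or talk to one another, and the same secret is reused for all samples. Zhang and Wang \cite{zhang} brought this technique to sequential detection. They asked how far the EFC can be delayed when the expected sample size at the LFC may grow only by a small fraction $\kappa$. They solved this problem for random bit flipping and an EFC that does not know that encryption is in use. In their solution the EFC still decides reliably, and it is slower than the LFC by a constant factor.

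The usual standard in cryptography is stricter: the adversary knows the system and lacks only the key \cite{shannon}. We call such an EFC \emph{informed}. A one-time pad defeats it, but consumes fresh key for every sample, which is the cost that stochastic encryption is meant to avoid. The basic question is therefore whether a short, reused key can defeat an informed EFC without slowing down the LFC, and how short the key can be. This paper answers that question.

\subsection{Summary of Results}

We allow every encryption that treats the samples separately. It may depend on the key and on the time index in any way, and may use any finite message alphabet. The data distribution is known at design time only to lie in some set with nonempty interior, which may be arbitrarily small.

We first show that two natural goals need a key that is linear in the number $n$ of intercepted messages (Proposition~\ref{prop:linear}). One is exactly zero leakage. The other is secrecy with small $\kappa$ and no enlargement of the alphabet, which covers all forms of bit flipping.

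The picture changes once a larger alphabet and a fixed leakage $\delta\in(0,1)$ are allowed. Our main result (Theorem~\ref{thm:main}) is that the minimum key length for $q$-ary data is $(1+o(1))F(n,\kappa)$ bits as $n\to\infty$ and $\kappa\to0$, where logarithms are binary and
\begin{equation}\label{eq:F}
F(n,\kappa)\triangleq\frac{a_q}{4}\,b\,(2\log n-b),\qquad
a_q\triangleq\frac{q-1}{\log q},\qquad
b\triangleq\min\Big\{\log\frac1\kappa,\ \frac12\log n\Big\}.
\end{equation}
For binary data and $\kappa=0$ this is $\frac3{16}\log^2n$. The formula depends neither on $\delta$ nor on the set of distributions. Corollary~\ref{cor:delay} converts it into the largest delay that a given key can impose on the EFC. This solves, to first order in the exponent, the counterpart of the design problem of \cite{zhang} for an informed EFC.

The source of the $\log^2n$ law is as follows. The EFC learns the distribution of the messages to within about $n^{-1/2}$. Secrecy requires that this distribution can be explained by every data distribution, and each explanation is a different grouping of the messages into $q$ decoding regions. So many groupings force the possible message distributions to spread in about $\log n$ independent directions. The key must then supply about $\log n$ bits for each direction.

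\subsection{Related Works}

Stochastic encryption was introduced for estimation in \cite{aysal}, and was optimized for detection with a fixed sample size in \cite{soosahabi12,soosahabi14}. As in \cite{zhang}, the length of the secret is not treated as a resource there. Secrecy of the hypothesis is obtained in \cite{marano} against an EFC that sees only whether a sensor transmits, and in \cite{jeon} by drawing secret randomness from the channel gains.

Hiding the data themselves takes a key of positive rate, both for block encryption \cite{shannon} and for zero-delay encryption \cite{kaspi}. Entropic security \cite{dodis} reduces the key to roughly the min-entropy deficiency of the data, which is still linear in $n$ for a biased source. The model closest to ours is that of Kurri \emph{et al.} \cite{kurri}, where sensors share a key and hide a distribution in total variation. Their receiver has no key and should learn only the class of the distribution. They use one key bit for three distributions and a key polynomial in $n$ for general classes. We know of no earlier result, achievability or converse, that shows a $\log^2n$ key length for hiding a distribution.

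Several of our tools are borrowed. The construction uses homophones, as in frequency-smoothing encryption \cite{lacharite}, and dummy data, as in chaffing \cite{rivest}. Its analysis uses a second-moment argument of the kind known for Bernoulli convolutions with random errors \cite{peres}. The converse uses volume sampling \cite{derezinski} and Guth's visibility lemma \cite{guth}, which we prove in the form that we need by following the Borsuk--Ulam approach of Carbery and Valdimarsson \cite{carbery}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:efc} shows what an informed EFC can achieve when the key is short. Section~\ref{sec:opt} constructs the optimal encryption, and Section~\ref{sec:concl} concludes. The lemmas are proved in the appendices.

\section{System Model and Keyed Stochastic Encryption}\label{sec:model}

This section describes the data, the encryption, and the requirements at the two fusion centers. We write $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence, $\TV$ for the total variation distance, and $\|\cdot\|$ for the Euclidean norm. The Hellinger distance is $h(Q,Q')\triangleq\|\sqrt Q-\sqrt{Q'}\|$. Recall that $\TV\le h$, and that $h^2$ is jointly convex and is subadditive over product distributions.

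\subsection{Quantized Sequential Detection}

The quantized samples $X_1,X_2,\ldots$ are listed in the order of transmission and may come from any number of sensors. They take values in $\cX=\{1,\ldots,q\}$, where $q\ge2$. Under hypothesis $\cH_i$, $i=0,1$, they are independent with common distribution $P_i$. Put $d\triangleq q-1$. We identify a distribution on $\cX$ with its first $d$ probabilities, so that volume and interior refer to $\bbR^d$.

Both fusion centers may know $(P_0,P_1)$. The encryption, however, is installed in advance and must work for all $P_0,P_1$ in a set $\cP$.

\begin{assumption}\label{ass}
The set $\cP$ has nonempty interior, and $p_*\triangleq\inf_{P\in\cP}\min_xP(x)>0$.
\end{assumption}

This assumption is in force throughout. It holds, for example, when a mean shift in Gaussian noise is detected with a one-bit threshold quantizer and the size of the shift is known only to lie in a bounded interval.

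\subsection{Keyed Encryption and the SPRT at the LFC}

The sensors and the LFC share a key $K$ that is uniform on $\{1,\ldots,m\}$ and independent of the data. The \emph{key length} is $\log m$. An \emph{encryption} is a family of channels $W_{t,k}$ from $\cX$ to a finite alphabet $\cY$. Given $K=k$, the message $Y_t$ is drawn from $W_{t,k}(\cdot|X_t)$ with fresh local randomness. The encryption is \emph{time-invariant} if $W_{t,k}$ does not depend on $t$.

Let $WP$ denote the output distribution of a channel $W$ with input distribution $P$. For a horizon $n$, we merge the first $n$ channels into one channel with output alphabet $\cZ\triangleq\{1,\ldots,n\}\times\cY$:
\begin{equation}
\bW_k(t,y|x)\triangleq\tfrac1nW_{t,k}(y|x).
\end{equation}
The encryption has \emph{tolerance} $\kappa\ge0$ if
\begin{equation}\label{eq:tol}
\bbE\,D(\bW_KP\,\|\,\bW_KP')\ge\frac{D(P\|P')}{1+\kappa}\qquad\text{for all }P,P'\in\cP.
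\end{equation}

This is the delay constraint of \cite{zhang}. For small error probabilities, the expected sample size of the SPRT is to first order inversely proportional to the divergence per message. If a time-invariant encryption increases it by at most a fraction $\kappa$ on average over the key, then (\ref{eq:tol}) follows from Jensen's inequality. Our converse needs only (\ref{eq:tol}), and our construction satisfies it for each value of the key.

\subsection{Secrecy at the EFC}

The EFC receives all messages and knows all the channels $W_{t,k}$, but not $K$. When the data have distribution $P$, its first $n$ observations have the law
\begin{equation}
\sQ_P\triangleq\frac1m\sum_{k=1}^m\ \bigotimes_{t=1}^nW_{t,k}P .
\end{equation}
The \emph{leakage} is $\sup_{P,P'\in\cP}\TV(\sQ_P,\sQ_{P'})$. If it is at most $\delta$, then the two error probabilities of any test based on $n$ messages add up to at least $1-\delta$. We denote by $B^*(n,\kappa,\delta)$ the smallest key length of an encryption with tolerance $\kappa$ and leakage at most $\delta$.

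Unless stated otherwise, limits are taken as $n\to\infty$ and $\kappa\to0$ at arbitrary relative speeds, with $\kappa=0$ allowed. Thus $b\to\infty$ in (\ref{eq:F}). The letter $C$ denotes constants that may change from line to line and do not depend on $n$ or $\kappa$.

\begin{remark}
Two features of the model are essential. The first is separate encryption. If $n$ samples could be pooled, a one-time pad of $d\log(n+1)$ bits would protect their empirical distribution, which is a sufficient statistic. The second is the uncertainty in Assumption~\ref{ass}. If $P_0$ and $P_1$ were known exactly at design time, a sensor could send $K-1$ dummy samples from $P_1$, then $X_t$, then $m-K$ dummy samples from $P_0$. Under $\cH_i$ the law of the messages would depend only on $K+i$, so the leakage would be at most $1/m$ for every $n$.
\end{remark}

\section{Optimal Detection at the Informed EFC}\label{sec:efc}

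We first identify two classes of encryptions for which a short key is useless. We then prove the general lower bound on the key length.

\subsection{Ineffective Stochastic Encryptions}

The first two lemmas translate the two constraints. For a channel $W$ with input alphabet $\cX$, let
\begin{equation}
\err(W)\triangleq\min_f\sum_{x\in\cX}W(\{f\ne x\}\,|\,x),
\end{equation}
where $f$ ranges over the maps from the output alphabet to $\cX$. Note that $\err(\bW_k)=\frac1n\sum_t\err(W_{t,k})$.

\begin{lemma}\label{lem:decode}
Every encryption with tolerance $\kappa$ satisfies $\bbE\err(\bW_K)\le C\kappa$, where $C$ depends only on $\cP$.
\end{lemma}

\begin{lemma}\label{lem:couple}
Fix $P_0\in\cP$. For $P\in\cP$ there is a nonnegative $m\times m$ matrix $\omega_P$, measurable in $P$, whose entries add up to $1-\TV(\sQ_P,\sQ_{P_0})$, whose row and column sums are at most $1/m$, and which satisfies
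\begin{equation}\label{eq:couple}
\omega_P(k,v)\le\frac1m\exp\Big(-\frac n2\,h^2(\bW_kP,\bW_vP_0)\Big).
\end{equation}
\end{lemma}

See Appendix~\ref{app:basic} for the proofs. In words, a small tolerance lets the LFC decode most samples. A small leakage matches each key $k$ with keys $v$ that produce nearly the same messages from different data.

\begin{proposition}\label{prop:linear}
Fix $\delta\in[0,1)$. There is $c>0$ such that, for small $\kappa$ and large $n$, an encryption with tolerance $\kappa$ and leakage at most $\delta$ has key length at least $cn$ in each of the following cases:
\begin{enumerate}
\item $\delta=0$;
\item $|\cY|\le q$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
For 1), take distinct $P_0,P_1\in\cP$ whose midpoint $P_2$ is in $\cP$, and let $H_i$ denote entropy under $P_i$. The entropy $H_i(Y^n)$ does not depend on $i$, and $H_i(Y^n)-\log m\le H_i(Y^n|K)\le H_i(Y^n)$. Hence
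\begin{equation*}
\log m\ge H_2(Y^n|K)-\frac12\sum_{i=0}^1H_i(Y^n|K)=\frac n2\sum_{i=0}^1\bbE\,D(\bW_KP_i\|\bW_KP_2),
\end{equation*}
and (\ref{eq:tol}) gives the claim.

For 2), take $P_0,P_1\in\cP$ such that all permutations of $P_1$ are at total variation distance at least $g>0$ from $P_0$. If a channel $W$ has at most $q$ outputs and $\err(W)<1$, its best decoder is a bijection, so $WP$ is within $\err(W)$ of a permutation of $P$. Therefore $\TV(WP_1,W'P_0)\ge g-\err(W)-\err(W')$ for any two channels into $\cY$. Call $k$ good if $\err(\bW_k)\le g/4$. Averaging over $t$ gives $h(\bW_kP_1,\bW_vP_0)\ge g/2$ for good $k$ and $v$. By Lemma~\ref{lem:decode}, at most a fraction $(1-\delta)/4$ of the keys are not good when $\kappa$ is small. Summing (\ref{eq:couple}) over pairs of good keys yields $(1-\delta)/2\le m\,e^{-ng^2/8}$.
\end{IEEEproof}

Case 2) contains bit flipping, even with flipping probabilities that depend on the key and on time.

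\subsection{Two Geometric Lemmas}

The next lemma says that the decoders which nearly fit into a $j$-dimensional space can explain only about $q^j$ data distributions. Products of vectors are taken coordinatewise.

\begin{lemma}\label{lem:part}
Let $s\in\bbR^{\cZ}$ be a unit vector, let $U\ni s$ be a subspace of dimension at most $j$, and let $\sigma>0$. Consider the distributions $P$ for which some map $f:\cZ\to\cX$ satisfies
\begin{equation}\label{eq:part}
\dist(s\Ind_{\{f=x\}},U)\le\sigma\quad\text{and}\quad\big|P(x)-\|s\Ind_{\{f=x\}}\|^2\big|\le\sigma^2\qquad\text{for all }x\in\cX.
\end{equation}
They can be covered by $2q^j$ balls of radius $18qj\sigma^2$ in the maximum norm.
\end{lemma}

The second lemma is a version of Guth's visibility lemma \cite{guth,carbery}. We apply it in dimension $r$ of order up to $\log n$, so we need constants that are polynomial in $r$.

\begin{lemma}\label{lem:vis}
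Let $r\ge2$, $z_1,\ldots,z_m\in\bbR^r$ and $\theta>0$. There are norms $N_1,\ldots,N_m$ on $\bbR^r$ with the following properties.
\begin{enumerate}
\item $|\det(u_1,\ldots,u_r)|\le\prod_{j=1}^rN_v(u_j)$ for all $v$ and all $u_1,\ldots,u_r\in\bbR^r$.
\item Let $N(z,u)\triangleq\max\{N_v(u):\|z-z_v\|_\infty\le1/r\}$, with $\max\emptyset=0$. For every polynomial curve $\phi$ in $\bbR^r$ of degree at most $\Delta$ and every bounded interval $I$,
\begin{equation}\label{eq:vis}
\int_IN(\phi(t),\phi'(t))\,dt\le700\,r^4\Delta\,m^{1/r}+\theta\int_I\|\phi'(t)\|_\infty\,dt.
\end{equation}
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:part} and \ref{app:vis}.

\subsection{Strong Converse}

\begin{theorem}\label{thm:converse}
Fix $\gamma>0$. Uniformly over $P_0\in\cP$ and over all encryptions with tolerance $\kappa$ and key length at most $(1-\gamma)F(n,\kappa)$,
\begin{equation}\label{eq:strong}
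\int_{\operatorname{int}\cP}\big[1-\TV(\sQ_P,\sQ_{P_0})\big]\,dP\to0 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The interior of $\cP$ has finite volume. It is a countable union of closed axis-parallel cubes $\cC$, each so small that its center $P^\circ$ satisfies $|P(x)/P^\circ(x)-1|\le\frac12$ for all $P\in\cC$ and $x\in\cX$. Suppose that (\ref{eq:strong}) fails. Then there are one such cube, with uniform distribution $\lambda$, and a constant $c_0>0$ such that
\begin{equation}
\int\big[1-\TV(\sQ_P,\sQ_{P_0})\big]\lambda(dP)\ge c_0
\end{equation}
along a sequence of encryptions, where $P_0$ may vary along the sequence. We show that $\log m\ge(1-o(1))F(n,\kappa)$ along this sequence, which is a contradiction. Constants may depend on $\cC$ and $c_0$. Put
\begin{equation}
s_k(P)\triangleq\sqrt{\bW_kP}\in\bbR^{\cZ},\qquad\eta\triangleq\sqrt{2\ln(mn)/n}.
\end{equation}
Since $\log m=O(\log^2n)$, we have $\log(1/\eta)=\frac12\log n-O(\log\log n)$.

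\emph{Step 1: A random pair of matched keys.} The measure $\omega_P(k,v)\lambda(dP)$ on triples $(k,v,P)$ has mass at least $c_0$. Delete the triples with $\|s_k(P)-s_v(P_0)\|>\eta$. By (\ref{eq:couple}) they have mass at most $1/n$. Next delete those with $\err(\bW_k)>C\kappa$. By Lemma~\ref{lem:decode} they have mass at most $c_0/4$ if $C$ is large. Finally delete each $v$ whose remaining mass is below $c_0/(4m)$. For large $n$, mass at least $c_0/4$ is left. After normalization we obtain a random triple $(K,V,P)$ with the following properties.
\begin{enumerate}
\item[(a)] $\|s_K(P)-s_V(P_0)\|\le\eta$ and $\err(\bW_K)\le C\kappa$.
\item[(b)] The law of $(K,P)$ is at most $C$ times the product of the uniform law and $\lambda$.
\item[(c)] The conditional law of $P$ given $V$ is at most $C\lambda$.
\end{enumerate}
Properties (b) and (c) come from the bounds on the row sums and the column sums of $\omega_P$.

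\emph{Step 2: Polynomial approximation.} For $x\le d$, let $\partial_x$ be the derivative in $P(x)$, with $P(q)=1-\sum_{x\le d}P(x)$. Coordinates at which $\bW_kP^\circ$ vanishes are zero for all $P$, and we set them to zero in all vectors formed from $\bW_k$. On the other coordinates,
\begin{equation*}
s_k(P)=s_k(P^\circ)\sqrt{1+\zeta},\qquad\zeta\triangleq\bW_kP/\bW_kP^\circ-1 .
\end{equation*}
Here $\zeta$ is affine in $P$, and on $\cC$ we have $|\zeta|\le\frac12$ and $|\partial_x\zeta|\le1/p_*$. Define $\Gamma_k(P)$ by replacing $\sqrt{1+\zeta}$ with its Taylor polynomial of degree $\Delta\triangleq\lceil\log n\rceil$. For $|\zeta|\le\frac12$, this changes the function and its derivative by at most $2^{-\Delta}$. So $\Gamma_k$ is a polynomial map of degree at most $\Delta$, and for large $n$
\begin{equation}\label{eq:taylor}
\|\Gamma_k-s_k\|\le\eta,\qquad\|\partial_x\Gamma_k-\partial_xs_k\|\le\eta\qquad\text{on }\cC .
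\end{equation}

\emph{Step 3: Many independent directions.} Let $r$ be the largest integer with $q^{-r/d}r^{-3}\ge\kappa+\eta$, and put $\sigma_j^2\triangleq q^{-j/d}r^{-3}$. Then
\begin{equation}\label{eq:r}
r=(1+o(1))\,a_qb\to\infty,\qquad\kappa+\eta\le\sigma_j^2\le\sigma_j\quad(1\le j\le r).
\end{equation}
Given $V$, draw $r$ conditionally independent copies $(K_j,P^{(j)})$ of $(K,P)$. Among the $d$ vectors $\partial_x\Gamma_{K_j}(P^{(j)})$, let $\tau_j$ be the first one that is farthest from the span of $\tau_1,\ldots,\tau_{j-1}$. We claim that with probability $1-O(1/r)$,
\begin{equation}\label{eq:transverse}
\dist\big(\tau_j,\operatorname{span}(\tau_1,\ldots,\tau_{j-1})\big)\ge\sigma_j\qquad\text{for all }j\le r.
\end{equation}

Condition on $V$ and the first $j-1$ copies. Put $s\triangleq s_V(P_0)$ and $U\triangleq\operatorname{span}(s,\tau_1,\ldots,\tau_{j-1})$. Suppose that the $j$-th copy takes a value $(k,P)$ for which the $j$-th inequality fails. By (a) and (\ref{eq:taylor}), the vectors $s_k(P)$ and $\partial_xs_k(P)$ are then within $2\sigma_j$ of $U$. With the convention $\partial_q\triangleq0$, we have $2\partial_xs_k=[\bW_k(\cdot|x)-\bW_k(\cdot|q)]/s_k$ for all $x\in\cX$. This gives
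\begin{equation*}
g_x\triangleq\frac{P(x)\bW_k(\cdot|x)}{s_k(P)}=P(x)\Big[s_k(P)+2\partial_xs_k(P)-2\sum_{x'}P(x')\,\partial_{x'}s_k(P)\Big],
\end{equation*}
so $g_x$ is within $C\sigma_j$ of $U$. Let $X\sim P$, let $Z$ be the output of $\bW_k$ on input $X$, and let $f$ attain $\err(\bW_k)$. By Jensen's inequality,
\begin{equation*}
\|g_x-s_k(P)\Ind_{\{f=x\}}\|^2=\bbE\big(\bbP(X=x|Z)-\Ind_{\{f(Z)=x\}}\big)^2\le\bbP(f(Z)\ne X)\le C\kappa .
\end{equation*}
Moreover, $\|s_k(P)\Ind_{\{f=x\}}\|^2=\bbP(f(Z)=x)$ is within $C\kappa$ of $P(x)$. Replacing $s_k(P)$ by $s$ moves the vector $s_k(P)\Ind_{\{f=x\}}$ by at most $\eta$ and its squared norm by at most $2\eta$. Hence (\ref{eq:part}) holds with $\sigma=C\sigma_j$. By Lemma~\ref{lem:part} and (c), the conditional probability of such a value is at most $Cq^j(j\sigma_j^2)^d\le Cr^{-2}$. Summing over $j$ proves the claim.

\emph{Step 4: Projection to $\bbR^r$.} Let $G$ be an $r\times|\cZ|$ matrix of independent standard Gaussian entries, independent of everything else. Put $L\triangleq G/(r^3\eta)$ and $z_v\triangleq Ls_v(P_0)$. We claim that with probability $1-O(1/r)$,
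\begin{equation}\label{eq:proj}
\max_j\|L\Gamma_{K_j}(P^{(j)})-z_V\|_\infty\le\frac1r\qquad\text{and}\qquad|\det(L\tau_1,\ldots,L\tau_r)|\ge(r^5\eta)^{-r}\prod_{j=1}^r\sigma_j .
\end{equation}
Condition on $V$ and the copies. The first inequality concerns $r^2$ centered variables of variance at most $4r^{-6}$, so it follows from Chebyshev's inequality. For the second, write $(\tau_1,\ldots,\tau_r)=OR$, where $O$ has orthonormal columns and $R$ is triangular. On the event (\ref{eq:transverse}) we have $|\det R|\ge\prod_j\sigma_j$. The square matrix $GO$ is standard Gaussian, so each of its columns is within $r^{-2}$ of the span of the earlier columns with probability at most $r^{-2}$. Thus $|\det GO|\ge r^{-2r}$ with probability at least $1-1/r$, which proves the claim. We now fix a value of $G$ for which (\ref{eq:proj}) has probability at least $3/4$.

\emph{Step 5: Counting the keys.} Apply Lemma~\ref{lem:vis} to the points $z_v$, with $\theta$ so small that $\theta\|L\partial_x\Gamma_k\|_\infty\le1$ on $\cC$ for all $k$ and $x$. On each line parallel to the $x$-th axis, $L\Gamma_k$ is a polynomial curve of degree at most $\Delta$. Hence (\ref{eq:vis}) and Fubini's theorem give
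\begin{equation*}
\int N\big(L\Gamma_k(P),L\partial_x\Gamma_k(P)\big)\lambda(dP)\le Cr^4\Delta\,m^{1/r}\qquad\text{for all }k\text{ and }x\le d .
\end{equation*}
By (b) and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:markov}
\sum_{j=1}^r\sum_{x=1}^dN\big(L\Gamma_{K_j}(P^{(j)}),L\partial_x\Gamma_{K_j}(P^{(j)})\big)\le Cr^5\Delta\,m^{1/r}.
\end{equation}
So some outcome satisfies both (\ref{eq:proj}) and (\ref{eq:markov}). For this outcome $N_V(L\tau_j)\le Cr^5\Delta m^{1/r}$ for every $j$, and part 1) of Lemma~\ref{lem:vis} yields
\begin{equation*}
(r^5\eta)^{-r}\prod_{j=1}^r\sigma_j\le(Cr^5\Delta)^r\,m .
\end{equation*}
Both $r$ and $\Delta$ are $O(\log n)$. Taking logarithms, we obtain
\begin{equation}
\log m\ge\frac r2\log n-\frac{r^2}{4a_q}-O(r\log\log n).
\end{equation}
By (\ref{eq:r}), the right side is $F(n,\kappa)+o(b\log n)$. Since $F(n,\kappa)\ge\frac38a_qb\log n$, the proof is complete.
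\end{IEEEproof}

Below the threshold, then, secrecy fails for nearly all pairs of hypotheses, and the error probabilities of the EFC for those pairs tend to zero.

\section{Optimal Stochastic Encryption}\label{sec:opt}

We now construct a time-invariant encryption that meets the bound of Theorem~\ref{thm:converse}.

\subsection{Construction}

The encryption has three stages. The first adds as much noise as the tolerance allows. The second occasionally replaces a sample by one of $r$ rare symbols, whose meanings are secret and whose probabilities decrease geometrically. The third hides each remaining sample among dummy samples.

The distributions of the dummy samples are drawn from a density, and they conceal the true stream only if its distribution also looks like a draw from a density. The rare symbols arrange this without losing information. They shift that distribution by a secret sum, which is spread out at all scales from the noise level up to a constant.

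Fix $\delta\in(0,1)$ and $\rho\in(q^{-1/d},1)$. Let $C_1$ be a constant with $(1-\varepsilon)^2/(1+\varepsilon/p_*)\ge1/(1+C_1\varepsilon)$ for $0\le\varepsilon\le\frac12$, and put
\begin{equation}\label{eq:par}
\eta_0\triangleq\frac1{\sqrt n\log n},\qquad\varepsilon\triangleq\max\Big\{\frac\kappa{C_1},\eta_0\Big\},\qquad r\triangleq\Big\lceil\frac{\log\varepsilon}{\log\rho}\Big\rceil .
\end{equation}
Then $\rho\varepsilon<\rho^r\le\varepsilon$ and $r\log(1/\rho)=(1+o(1))b$. We may assume that $\varepsilon\le\frac12$. Next choose a constant $\Lambda$, and then a constant $c>0$, such that
\begin{equation}\label{eq:const}
\frac{\pi\ln(2/p_*)}{2\Lambda}\Big(\sum_{i\ge1}i^{-4/3}\Big)^{1/2}\le\frac\delta8,\qquad\sum_{i\ge1}\bar w_i\le\frac{p_*}4,\qquad\text{where }\bar w_i\triangleq c\rho^ie^{\Lambda i^{2/3}}.
\end{equation}
Let $\cT$ be the set of sequences in $\cX^r$ in which, for each $t\le r$, each letter occurs among the first $t$ terms a number of times within $C_0t^{2/3}$ of $t/q$. By Hoeffding's inequality and a union bound, we can fix $C_0$ so that $|\cT|\ge q^r/2$ for all $r$. Let $\nu$ be the uniform distribution on $\{R:\min_xR(x)\ge p_*/4\}$, and let $\ell$ be a constant integer to be chosen later.

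The \emph{ideal key} consists of the following independent parts:
\begin{itemize}
\item a distribution $\Psi$ that is uniform on the simplex;
\item labels $(x_1,\ldots,x_r)$ that are uniform on $\cT$;
\item weights $w_i=c\rho^i\exp(\Lambda i^{2/3}\xi_i)$, $i\le r$, where the $\xi_i$ are independent with density $\cos^2(\pi\xi/2)$ on $[-1,1]$;
\item a position $J$ that is uniform on $\{1,\ldots,\ell\}$;
\item $\ell-1$ independent draws from $\nu$, which are indexed as $R_j$, $j\ne J$.
\end{itemize}
The actual key is a rounded version of the ideal key. Algorithm~\ref{alg} gives the operation of a sensor.

\begin{algorithm}[htb]
\caption{Encryption of one sample $X$}\label{alg}
\begin{algorithmic}[1]
\STATE With probability $\varepsilon$, draw $\tilde X$ from $\Psi$. Otherwise set $\tilde X=X$.
\STATE For each $i$ with $x_i=\tilde X$, send the symbol $i$ with probability $w_i$. These events are disjoint.
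\STATE If no symbol was sent, send a vector in $\cX^\ell$ whose $J$-th entry is $\tilde X$ and whose other entries are drawn independently from the $R_j$.
\end{algorithmic}
\end{algorithm}

Let $e_x$ be the point mass at $x$, viewed as a vector in $\bbR^d$. The following lemma, proved in Appendix~\ref{app:dens}, shows that the secret sum is well spread. It is the only place where $\rho>q^{-1/d}$ is used.

\begin{lemma}\label{lem:dens}
Let $g_w$ be the conditional density of $\varepsilon\Psi-\sum_{i\le r}w_ie_{x_i}$ given $w=(w_1,\ldots,w_r)$. Then $\bbE\int g_w^2\le C_2$, where $C_2$ does not depend on $n$, $\kappa$ or $\ell$.
\end{lemma}

\subsection{Performance of the Construction}

\begin{theorem}\label{thm:ach}
Fix $\delta\in(0,1)$ and $\gamma>0$. For large $n$ and small $\kappa$, there is a time-invariant encryption with leakage at most $\delta$ and key length at most $(1+\gamma)F(n,\kappa)$ that satisfies (\ref{eq:tol}) for each value of the key. Its alphabet has size $O(b)$, and its messages can be written with a bounded expected number of bits. If $\kappa=0$, the LFC recovers every sample exactly.
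\end{theorem}

\begin{IEEEproof}
\emph{Step 1: Leakage with the ideal key.} Fix $P\in\cP$. The letter $\tilde X$ has distribution $\tP\triangleq(1-\varepsilon)P+\varepsilon\Psi$, whose entries are at least $p_*/2$. Given the key, the symbol $i$ has probability $\mu_i\triangleq w_i\tP(x_i)$. With the remaining probability, the message is a vector with law $R_1\otimes\cdots\otimes R_\ell$, where
\begin{equation}\label{eq:RJ}
R_J\triangleq\frac{\tP-\sum_i\mu_ie_{x_i}}{1-\sum_i\mu_i}.
\end{equation}
So the messages are independent and identically distributed given the key, and their law is determined by the list $(\mu,R_1,\ldots,R_\ell)$. We show that the law of this list hardly depends on $P$.

Given $\Psi$ and the labels, passing from $w_i$ to $\mu_i$ shifts $\xi_i$ by at most $\ln(2/p_*)/(\Lambda i^{2/3})$. The square root of the density of $\xi_i$ has a derivative of $L^2$ norm $\pi/2$. A shift by $a$ therefore moves this density by at most $\pi|a|/2$ in Hellinger distance. By (\ref{eq:const}), the laws of $(\mu,\Psi,x_1,\ldots,x_r)$ and $(w,\Psi,x_1,\ldots,x_r)$ are within $\delta/8$ in total variation. At this cost we replace $\mu$ by $w$, both in the list and in (\ref{eq:RJ}).

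After the replacement, the entries of $R_J$ are at least $p_*/4$ by (\ref{eq:const}). Given $w$, the vector $R_J$ is obtained from the vector of Lemma~\ref{lem:dens} by a translation and a dilation with factor at least one. So it has a density $f_w$ with respect to $\nu$, and $\int f_w^2\,d\nu\le\int g_w^2$. Since $J$ is uniform, the conditional density of $(R_1,\ldots,R_\ell)$ with respect to $\nu^{\otimes\ell}$ is $\frac1\ell\sum_jf_w(R_j)$. Under $\nu^{\otimes\ell}$, this average has mean one and variance at most $\frac1\ell\int g_w^2$. By Lemma~\ref{lem:dens}, the list is thus within $\sqrt{C_2/\ell}$ of the product of the law of $w$ and $\nu^{\otimes\ell}$. That product does not depend on $P$. With $\ell\ge64C_2/\delta^2$, the leakage for the ideal key is at most $2(\delta/8+\delta/8)=\delta/2$.

\emph{Step 2: Rounding the key.} Round each $\sqrt{w_i}$ down to a multiple of $\eta_0$. Round $\Psi$ and the $R_j$, $j\ne J$, to within $\eta_0$ in the maximum norm, using a grid of $O(\eta_0^{-d})$ distributions. If $\kappa/C_1<\eta_0$, omit the first stage altogether.

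These changes move $\tP$ by at most $\eta_0$ in the maximum norm, hence by $C\eta_0$ in Hellinger distance. The same holds for each $R_j$, $j\ne J$. Now fix the value of $\tilde X$. The rare symbols contribute at most $r\eta_0^2$ to the squared Hellinger distance between the old and new laws of the message. The probability of the third stage is at least $\frac12$, and it changes by at most $2\eta_0\sum_i\sqrt{w_i}\le2\eta_0\sqrt r$. By convexity and the triangle inequality, the law of one message given the key moves by at most $C\eta_0\sqrt r$ in Hellinger distance. The law of $n$ messages therefore moves by at most $C\eta_0\sqrt{nr}=o(1)$ in total variation, because $r=O(\log n)$.

Suppose that the rounded key takes $m_0$ values. Its law is within $1/n$ of the law of a function of a uniform variable on $m=nm_0$ points, and we take this variable as $K$. The leakage is then at most $\delta/2+o(1)$.

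\emph{Step 3: Key length.} For $i\le r$ and large $n$ we have $\bar w_i\ge c\rho\eta_0\ge\eta_0^2$, so the $i$-th rounded weight takes at most $2\sqrt{\bar w_i}/\eta_0$ values. Hence
\begin{align*}
\log m&\le\sum_{i=1}^r\log\frac{2\sqrt{\bar w_i}}{\eta_0}+r\log q+O(\log n)\\
&=\frac r2\log n-\frac{r^2}4\log\frac1\rho+O\big(r^{5/3}+r\log\log n+\log n\big)
=(1+o(1))\frac{b\,(2\log n-b)}{4\log(1/\rho)}.
\end{align*}
As $\rho$ decreases to $q^{-1/d}$, the factor $1/\log(1/\rho)$ tends to $a_q$. So a suitable fixed $\rho$ gives $\log m\le(1+\gamma)F(n,\kappa)$.

\emph{Step 4: Tolerance and message size.} The LFC reads $\tilde X$ from the label $x_i$ or from the $J$-th entry. If the first stage is omitted, as it is for $\kappa=0$, then $\tilde X=X$ and nothing is lost. Otherwise $\kappa=C_1\varepsilon$, and we use Taylor's formula
\begin{equation*}
D(P\|P')=\log e\int_0^1(1-t)\sum_x\frac{(P(x)-P'(x))^2}{tP(x)+(1-t)P'(x)}\,dt .
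\end{equation*}
The first stage multiplies each numerator by $(1-\varepsilon)^2$ and each denominator by at most $1+\varepsilon/p_*$. By the choice of $C_1$, (\ref{eq:tol}) holds for every key. Finally, the alphabet has $r+q^\ell=O(b)$ elements. Since $\sum_ii\bar w_i<\infty$, writing the rare symbols in unary gives a bounded expected length.
\end{IEEEproof}

\subsection{Minimum Key Length and Expected Sample Size at the EFC}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every fixed $\delta\in(0,1)$,
\begin{equation}
B^*(n,\kappa,\delta)=(1+o(1))\,F(n,\kappa)\qquad\text{as }n\to\infty\text{ and }\kappa\to0 .
\end{equation}
In particular,
\begin{equation}
B^*(n,0,\delta)=\Big(\frac{3(q-1)}{16\log q}+o(1)\Big)\log^2n .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{thm:ach} gives the upper bound. If the leakage is at most $\delta$, the integral in (\ref{eq:strong}) is at least $(1-\delta)\vol(\operatorname{int}\cP)>0$. So Theorem~\ref{thm:converse} gives the lower bound.
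\end{IEEEproof}

Two consequences for design follow. Letting the encryption vary over time or across sensors saves no key to first order. Neither does a tolerance below $n^{-1/2}$.

We finally return to the expected sample size. For a key of $B$ bits, define
\begin{equation}
\Theta\triangleq\sqrt{\frac{16B}{3a_q}}\quad\text{if }\kappa=0,\qquad\qquad\Theta\triangleq\frac{2B}{a_q\log(1/\kappa)}\quad\text{if }\kappa>0 .
\end{equation}

\begin{corollary}\label{cor:delay}
Fix $\gamma\in(0,1)$ and error bounds $\alpha,\beta>0$ with $\alpha+\beta<1$. There is $\kappa_0>0$ such that, for each fixed $\kappa\in[0,\kappa_0]$ and all large $B$, the following hold for time-invariant encryptions with tolerance $\kappa$ and key length at most $B$.
\begin{enumerate}
\item There is such an encryption under which, for all $P_0,P_1\in\cP$, the stopping time $\TE$ of any test at the EFC that meets the error bounds satisfies $\bbE_i\{\TE\}\ge2^{(1-\gamma)\Theta}$ for $i=0,1$.
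\item For every such encryption and every $P_0\in\cP$, the EFC can meet the error bounds with at most $2^{(1+\gamma)\Theta}$ messages, for all $P_1\in\operatorname{int}\cP$ outside a set of volume at most $\gamma$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For 1), put $\delta=(1-\alpha-\beta)/2$ and $n=\lceil2^{(1-\gamma/2)\Theta}\rceil$. Then $F(n,\kappa)\le(1-\gamma/3)B$ for large $B$, so Theorem~\ref{thm:ach} gives an encryption with leakage at most $\delta$ and key length at most $B$. The event that the EFC stops by time $n$ and accepts $\cH_0$ has probability at most $\beta$ under $\cH_1$, hence at most $\beta+\delta$ under $\cH_0$. Thus $\bbP_0(\TE\le n)\le\alpha+\beta+\delta=1-\delta$, and $\bbE_0\{\TE\}\ge\delta n\ge2^{(1-\gamma)\Theta}$. The same argument applies under $\cH_1$.

For 2), put $n=\lfloor2^{(1+\gamma)\Theta}\rfloor$. Then $F(n,\kappa)\ge(1+\gamma/2)B$ for large $B$. By Theorem~\ref{thm:converse}, $1-\TV(\sQ_{P_1},\sQ_{P_0})\le\min\{\alpha,\beta\}$ outside a set of volume at most $\gamma$. The left side is the sum of the error probabilities of the maximum likelihood test.
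\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

We have determined how much key stochastic encryption needs in order to hide a hypothesis from an EFC that knows the system. Bit flipping with a small tolerance needs a key that is linear in the number of messages. With a bounded expansion of the messages, a key of order $\log^2n$ is necessary and sufficient when the LFC loses nothing. We have found the exact leading constant for every alphabet size, together with its dependence on the tolerance of the LFC.

The results are asymptotic. The expansion does not grow with $n$, but our bound on it grows rapidly as $\delta\to0$ and has not been optimized. The key length remains open when the leakage must vanish at a prescribed rate, when $\cP$ reaches the boundary of the simplex, and when sensors may encrypt long blocks of samples jointly.

\appendices

\section{Proofs of Lemmas~\ref{lem:decode} and \ref{lem:couple}}\label{app:basic}

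For Lemma~\ref{lem:decode}, fix $P,P'\in\cP$ such that the $q$ ratios $l(x)\triangleq P(x)/P'(x)$ are distinct. This is possible because $\cP$ has nonempty interior. Let $g$ be the smallest gap between the ratios. Let $X\sim P'$, and let $Z$ be the output of a channel $W$ on input $X$. The function $\varphi(t)=t\log t$ is strongly convex on bounded intervals, so
\begin{equation*}
D(P\|P')-D(WP\|WP')=\bbE\varphi(l(X))-\bbE\varphi(\bbE[l(X)|Z])\ge C^{-1}\,\bbE\big(l(X)-\bbE[l(X)|Z]\big)^2 .
\end{equation*}
Let $f(Z)$ be a letter whose ratio is nearest to $\bbE[l(X)|Z]$. The last expectation is at least $\frac{g^2}4\bbP(f(Z)\ne X)\ge\frac{g^2}4p_*\err(W)$. Take $W=\bW_K$ and average over $K$. By (\ref{eq:tol}), the average of the left side is at most $\kappa D(P\|P')$, which proves the lemma.

For Lemma~\ref{lem:couple}, let $\pi_P(k|y)$ be the posterior law of the key given $Y^n=y$ when the data have distribution $P$. Define
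\begin{equation*}
\omega_P(k,v)\triangleq\sum_y\min\{\sQ_P(y),\sQ_{P_0}(y)\}\,\pi_P(k|y)\,\pi_{P_0}(v|y).
\end{equation*}
The total is $1-\TV(\sQ_P,\sQ_{P_0})$. The $k$-th row sum is at most $\sum_y\sQ_P(y)\pi_P(k|y)=1/m$, and the same holds for columns. Each summand is at most the geometric mean of $\sQ_P(y)\pi_P(k|y)$ and $\sQ_{P_0}(y)\pi_{P_0}(v|y)$. Therefore
\begin{equation*}
\omega_P(k,v)\le\frac1m\prod_{t=1}^n\Big(1-\frac12h^2(W_{t,k}P,W_{t,v}P_0)\Big).
\end{equation*}
These $n$ squared distances add up to $n\,h^2(\bW_kP,\bW_vP_0)$, which gives (\ref{eq:couple}).

\section{Proof of Lemma~\ref{lem:part}}\label{app:part}

We first recall the volume sampling bound of \cite{derezinski} with its short proof. Let the columns of $\Phi$ be an orthonormal basis of $U$. Choose a set $S\subset\cZ$ of $\dim U$ rows with probability $\det(\Phi_S)^2$. These probabilities add up to one by the Cauchy--Binet formula. For $g\in\bbR^{\cZ}$, let $I_Sg\triangleq\Phi\Phi_S^{-1}g_S$ be the vector in $U$ that agrees with $g$ on $S$. If $g^\perp$ is the component of $g$ orthogonal to $U$, then
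\begin{equation*}
\|g-I_Sg\|^2=\|g^\perp\|^2+\|\Phi_S^{-1}g^\perp_S\|^2 .
\end{equation*}
Let $\Phi^a$ be $\Phi$ with its $a$-th column replaced by $g^\perp$. By Cramer's rule, the $a$-th entry of $\Phi_S^{-1}g_S^\perp$ is $\det\Phi^a_S/\det\Phi_S$. Its second moment is at most $\sum_S\det(\Phi^a_S)^2=\|g^\perp\|^2$, again by Cauchy--Binet. Hence
\begin{equation}\label{eq:volume}
\bbE\|g-I_Sg\|^2\le(j+1)\dist(g,U)^2\le2j\dist(g,U)^2 .
\end{equation}

Now take a maximal family of distributions that satisfy (\ref{eq:part}) and are more than $18qj\sigma^2$ apart in the maximum norm. It is finite, and it suffices to show that it has at most $2q^j$ members. Choose a map $f$ for each member. By (\ref{eq:volume}) and Markov's inequality, there is one set $S$ such that at least half of the members satisfy
\begin{equation*}
\sum_x\big\|s\Ind_{\{f=x\}}-I_S(s\Ind_{\{f=x\}})\big\|^2\le4qj\sigma^2 .
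\end{equation*}
Suppose that two such members $P$ and $P'$ have maps $f$ and $f'$ that agree on $S$. Their interpolants then coincide, so for every $x$
\begin{equation*}
|P(x)-P'(x)|\le2\sigma^2+\|s\Ind_{\{f=x\}}-s\Ind_{\{f'=x\}}\|^2\le2\sigma^2+16qj\sigma^2\le18qj\sigma^2 .
\end{equation*}
The first inequality holds because a difference of two indicators has absolute value equal to its square. It follows that $P=P'$. There are at most $q^j$ maps from $S$ to $\cX$, which completes the proof.

\section{Proof of Lemma~\ref{lem:vis}}\label{app:vis}

We use three standard facts.
\begin{itemize}
\item \emph{Borsuk--Ulam theorem.} An odd continuous map from the unit sphere of $\bbR^a$ to $\bbR^{a'}$ has a zero if $a>a'$.
\item \emph{John's theorem} \cite{ball}. A symmetric convex body in $\bbR^r$ contains a unique ellipsoid $E$ of maximal volume, and it is contained in $\sqrt r\,E$. By uniqueness, $E$ depends continuously on the body.
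\item \emph{Poincar\'e inequality.} If a smooth function $\psi$ has integral zero over a parallelepiped $T$ with edge vectors $u_1,\ldots,u_r$, then $\int_T|\psi|\le\sum_i\int_T|u_i\cdot\nabla\psi|$.
\end{itemize}

Fix an integer $M$ with $3r^3M^{-1/r}\le\theta$, and put $D_0\triangleq\lceil r(mM)^{1/r}\rceil$. The real polynomials of degree at most $D_0$ on $\bbR^r$ form a space of dimension $\binom{D_0+r}r>(D_0/r)^r\ge mM$. Let $\mathbb S$ be its unit sphere for some Euclidean norm. For $i=0,1,2$, let $\Omega_i$ be the cube of side $1+2i/r$ centered at the origin. Its volume is at most $e^{2i}$.

For $p\in\mathbb S$ put $\psi_p\triangleq\tanh(p/\epsilon)$. The zero set of $p$ has volume zero, so $\int_{z_v+\Omega_0}|\psi_p|$ increases to one as $\epsilon\downarrow0$. By Dini's theorem, we can fix $\epsilon>0$ such that
\begin{equation}\label{eq:dini}
\int_{z_v+\Omega_0}|\psi_p|>\frac12\qquad\text{for all }p\in\mathbb S\text{ and all }v .
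\end{equation}
Define the norms
\begin{equation}
N_{v,p}(u)\triangleq\int_{z_v+\Omega_1}|u\cdot\nabla\psi_p|+\|u\|_\infty .
\end{equation}
Let $A=A_{v,p}$ be the positive definite matrix that maps the Euclidean unit ball onto the John ellipsoid of the unit ball of $N_{v,p}$. It is continuous and even in $p$. Its columns have $N_{v,p}$-norm at most one, and $\|A^{-1}u\|\le\sqrt r\,N_{v,p}(u)$ for all $u$.

Tile $\bbR^r$ by the parallelepipeds $T_a\triangleq z_v+r^{-2}A(a+[0,1]^r)$, $a\in\mathbb Z^r$. Call a tile \emph{active} if it meets $z_v+\Omega_0$ in positive volume. Each tile has diameter at most $1/r$ in the maximum norm, so the active tiles lie in $z_v+\Omega_1$. The functions
\begin{equation*}
g_{v,a}(p)\triangleq\vol\big(T_a\cap(z_v+\Omega_0)\big)\int_{T_a}\psi_p
\end{equation*}
are continuous and odd in $p$. By compactness of $\mathbb S$, only finitely many of them are not identically zero.

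For each $v$ and $p$, at least one $g_{v,a}(p)$ is nonzero. Otherwise $\psi_p$ would have integral zero on every active tile. Summing the Poincar\'e inequality over these tiles would give $\int_{z_v+\Omega_0}|\psi_p|\le r\cdot r^{-2}\le\frac12$, contrary to (\ref{eq:dini}).

Fix distinct positive numbers $t_a$, $a\in\mathbb Z^r$. By the Borsuk--Ulam theorem, some $p\in\mathbb S$ solves the $mM$ equations
\begin{equation*}
\sum_at_a^{\,i}\,g_{v,a}(p)=0,\qquad0\le i<M,\quad1\le v\le m .
\end{equation*}
Fix this $p$. Any $M$ columns of the Vandermonde matrix $(t_a^{\,i})$ are linearly independent. So for each $v$, more than $M$ of the numbers $g_{v,a}(p)$ are nonzero, and more than $M$ tiles are active. Comparing volumes gives $Mr^{-2r}\det A_{v,p}\le e^2$. By Hadamard's inequality,
\begin{equation*}
|\det(u_1,\ldots,u_r)|\le\det A_{v,p}\prod_j\sqrt r\,N_{v,p}(u_j)\le\frac{e^2r^{5r/2}}M\prod_jN_{v,p}(u_j).
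\end{equation*}
Thus part 1) holds for $N_v\triangleq3r^3M^{-1/r}N_{v,p}$.

For part 2), note that $\|\phi(t)-z_v\|_\infty\le1/r$ implies $z_v+\Omega_1\subset\phi(t)+\Omega_2$. Therefore
\begin{equation*}
N(\phi(t),\phi'(t))\le3r^3M^{-1/r}\int_{\Omega_2}\Big|\frac d{dt}\psi_p(\phi(t)+z)\Big|\,dz+\theta\|\phi'(t)\|_\infty .
\end{equation*}
For each $z$, the polynomial $t\mapsto p(\phi(t)+z)$ has degree at most $D_0\Delta$. Hence $t\mapsto\psi_p(\phi(t)+z)$ is constant or has at most $D_0\Delta$ monotone pieces, and its total variation is at most $2D_0\Delta$. The integral over $t$ of the first term is then at most $6e^4r^3M^{-1/r}D_0\Delta\le12e^4r^4\Delta m^{1/r}$. Since $12e^4<700$, this proves (\ref{eq:vis}).

\section{Proof of Lemma~\ref{lem:dens}}\label{app:dens}

The density of $\varepsilon\Psi$ is at most $d!\,\varepsilon^{-d}$ and is supported in $[0,\varepsilon]^d$. Let $(x_i')$ be an independent copy of the labels. Expanding the square gives
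\begin{equation}\label{eq:coll}
\bbE\int g_w^2\le d!\,\varepsilon^{-d}\;\bbP\Big(\Big\|\sum_{i=1}^rw_i(e_{x_i}-e_{x_i'})\Big\|_\infty\le\varepsilon\Big).
\end{equation}
At the cost of a factor two, we may take $(x_i')$ uniform on $\cX^r$. We fix $(x_i)\in\cT$ and show that the probability in (\ref{eq:coll}) is at most $C\varepsilon^d$.

Start from the empty graph on $\cX$ and add the edges $\{x_i,x_i'\}$ in order. Let $t_1<\cdots<t_k$ be the times at which two components merge, so that $k\le d$. Put $t_0=0$, and put $t_j=r+1$ for $k<j\le d$. Let $\Pi_j$ be the partition of $\cX$ into components after $j$ merges.

We first bound the probability of given times and partitions. Let $j\le\min\{k,d-1\}$. For $t_j<i<t_{j+1}$, the letter $x_i'$ must lie in the class $\Pi_j(x_i)$ of $x_i$, which has probability $|\Pi_j(x_i)|/q$. Since $(x_i)\in\cT$, the logarithm of the product of these probabilities is at most
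\begin{equation*}
(t_{j+1}-t_j)\Big[\frac1q\sum_{S\in\Pi_j}|S|\log|S|-\log q\Big]+Ct_{j+1}^{2/3}.
\end{equation*}
By convexity, $u\log u\le\frac{u-1}d\,q\log q$ for $1\le u\le q$. Also $\sum_{S\in\Pi_j}(|S|-1)=j$. So the bracket is at most $-\frac{d-j}d\log q$. The number of possible sequences of partitions is bounded, and $\sum_{j=0}^{d-1}(d-j)(t_{j+1}-t_j)=\sum_{j=1}^dt_j$. Hence given times occur with probability at most
\begin{equation}\label{eq:times}
C\prod_{j=1}^dq^{-t_j/d}\,2^{Ct_j^{2/3}} .
\end{equation}

Next fix $(x_i')$ as well. The edges at the times $t_1,\ldots,t_k$ form a forest, so their vectors $e_{x_i}-e_{x_i'}$ are linearly independent. Only finitely many such systems of vectors exist. Given the other weights, the event in (\ref{eq:coll}) therefore confines $(w_{t_1},\ldots,w_{t_k})$ to a set of volume at most $C\varepsilon^k$. The density of $w_t$ is at most $C\rho^{-t}e^{\Lambda t^{2/3}}$. Combining this with (\ref{eq:times}) and summing over $k$ and the times, we bound the probability in (\ref{eq:coll}) by
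\begin{equation*}
C\sum_{k=0}^d\Big(\varepsilon\sum_{t\ge1}(\rho q^{1/d})^{-t}\,2^{Ct^{2/3}}\Big)^k\Big(q^{-(r+1)/d}\,2^{C(r+1)^{2/3}}\Big)^{d-k}.
\end{equation*}
Since $\rho q^{1/d}>1$, the series converges, and the quantity in the last parentheses is at most $C\rho^r\le C\varepsilon$. The whole expression is thus at most $C\varepsilon^d$, as required.

\end{document}
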